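\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Finite Wakes of Dilatonic Current-Carrying Cosmic Strings beyond Shell Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wake of a current-carrying cosmic string in scalar-tensor gravity, going beyond both the weak-field exterior and the single-stream approximation. The deflection of matter is reduced to an exact quadrature and shown to be finite. For the planar accretion problem, we prove that every collisionless solution coincides with the Zel'dovich flow outside an explicit layer, at all times after shell crossing. The thickness and the surface density of the wake follow in closed form. The divergence previously attributed to the current is absent. The current instead multiplies the usual growth law by a logarithm of time.
\end{abstract}

\section{Introduction:}

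A long cosmic string moving through matter deflects it towards the plane that the string sweeps, and leaves behind a sheetlike overdensity called a wake \cite{vil,silk}. Wakes are usually evolved with the Zel'dovich approximation \cite{zel,stebbins}. This has been done for wiggly strings \cite{vv} and in scalar-tensor gravity \cite{mg}, and the velocity kick is also known in linearised Horndeski theory \cite{sd}. If the string is superconducting \cite{witten}, its electromagnetic field gravitates, with an energy per unit length that grows logarithmically with distance \cite{pp,fgh}. Oliveira and Guimar\~aes \cite{og1,og2} found this logarithm in the thickness and surface density of the wake, and concluded that the accretion diverges. Later papers added torsion \cite{bez} and considered null currents \cite{aog}, still in the weak-field and Zel'dovich approximations.

Both approximations need scrutiny. The exterior of the string is not asymptotically conical, so even the definition of a deflection angle requires care \cite{gp,hm}. The Zel'dovich flow is guaranteed to be exact only until sheets of matter cross, and in a wake they cross at once. Self-similar solutions \cite{fg} and simulations \cite{sorn} support its use outside the wake, and perturbative methods describe the flow shortly after crossing \cite{post}. We know of no proof that the usual thickness and surface density survive shell crossing, even for a neutral string.

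Here we remove both approximations. We first compute the deflection in the exact exterior, for timelike and spacelike currents and a general dilaton coupling. We then treat the fully nonlinear, multi-stream planar accretion problem. Our main result is that the multi-stream region stays inside the turnaround surface throughout a matter-dominated era. The turnaround formulas are therefore exact, and they are finite. A sharper bound covers backgrounds with a cosmological constant.

Section 2 deals with the field of the string and the kick it imparts. Section 3 treats the evolution of the wake, and section 4 contains our conclusions.

\section{Current-Carrying Strings and the Velocity Kick:}

We use the Einstein frame, in which
\begin{equation}
R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi+8\pi G\left(T_{\mu\nu}-\tfrac12 g_{\mu\nu}T^\rho_\rho\right),\qquad
\Box\phi=-4\pi G\alpha\, T^\rho_\rho .
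\end{equation}
Matter couples to $\Omega^2(\phi)g_{\mu\nu}$, and we write $\alpha=d\ln\Omega/d\phi$ and $\beta=d\alpha/d\phi$. For a static straight string we take
\begin{equation}
ds^2=-e^{2A}dt^2+e^{2C}dz^2+e^{2F}d\theta^2+e^{2S}d\xi^2,\qquad S=A+C+F,
\end{equation}
where all functions depend on $\xi$. In flat space, $\xi=\ln(r/r_0)$. In this gauge $R^t_t$, $R^z_z$ and $R^\theta_\theta$ equal $-e^{-2S}$ times $A''$, $C''$ and $F''$, respectively, while $G^\xi_\xi=e^{-2S}(A'C'+A'F'+C'F')$.

A subscript $0$ denotes values on the surface of the core, $\xi=0$. There we normalise $A=C=0$, $e^F=r_0$ and $\Omega=1$.

\subsection{The Exterior Solution:}

Let $I$ be the charge per unit length of a timelike current ($\varepsilon=-1$), or the intensity of a spacelike current ($\varepsilon=+1$), in Gaussian units. Set $Y=A$ in the first case and $Y=C$ in the second, and let $\kappa^2=4GI^2$. The Maxwell field is traceless and has energy density $I^2e^{2Y-2S}/2\pi$. The field equations outside the core are then
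\begin{equation}\label{ext}
\begin{gathered}
A''=-C''=\varepsilon F''=\kappa^2e^{2Y},\qquad \phi''=0,\\
A'C'+(A'+C')F'=\phi'^2+F'' .
\end{gathered}
\end{equation}
Their solution is
\begin{equation}
\begin{gathered}
e^{-Y}=\cosh k\xi-\frac{Y_0'}{k}\sinh k\xi,\qquad k^2=Y_0'^2+\varepsilon\kappa^2,\\
A+C=c\,\xi,\qquad F=\ln r_0+(F_0'+Y_0')\xi-Y,\qquad \phi=\phi_0+\phi_0'\xi ,
\end{gathered}
\end{equation}
with $c\,(F_0'+Y_0')=\phi_0'^2+k^2$. These are the known cylindrical electrovacua \cite{exact}, extended by a dilaton as in \cite{fgh}.

When $|Y_0'|\ll\kappa$, the weak-field term $\kappa^2\xi$ in $A'$ is the first term of $\kappa\tanh\kappa\xi$ for a spacelike current, and of $\kappa\tan\kappa\xi$ for a timelike one. The timelike exterior ends at a singularity near $\xi=\pi/2\kappa$.

\subsection{Matching to the Core:}

The core is microscopic and contains no large logarithm, so we treat it to first order in $G$. Its energy per unit length and its tension are
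\[
U=-2\pi\int_0^{r_0}T^t_t\,r\,dr,\qquad T=-2\pi\int_0^{r_0}T^z_z\,r\,dr .
\]
The conservation law $\partial_r(r^2T^r_r)=r(T^r_r+T^\theta_\theta)$ and the exterior value $T^r_r=\varepsilon I^2/2\pi r^2$ give
\[
2\pi\int_0^{r_0}(T^r_r+T^\theta_\theta)\,r\,dr=\varepsilon I^2 .
\]
On the axis, regularity requires $A'=\phi'=0$ and $F'=e^{A+C}$. The $\xi\xi$ equation reads $(A+C)'=8\pi Gr^2T^r_r$, so $F'=1-8\pi G\int_0^{r_0}T^r_r\,r\,dr$ on the axis. The $\theta\theta$ equation reads $F''=4\pi Gr^2(T^t_t+T^z_z+T^r_r-T^\theta_\theta)$. Integrating it, and also the $tt$ and dilaton equations, we find\footnote{The deficit angle in \cite{og1} has $2I^2$ where (\ref{match}) gives $I^2$. Our value can be checked with the Gauss--Bonnet theorem. The transverse plane has Gaussian curvature $-8\pi GT^t_t+\nabla^2C$, so the deficit is $8\pi GU+2\pi C_0'=4\pi G(U+T+\varepsilon I^2)$.}
\begin{equation}\label{match}
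\begin{gathered}
A_0'=2G(U-T+\varepsilon I^2),\qquad 1-F_0'=2G(U+T+\varepsilon I^2),\\
\phi_0'=2G\alpha_0(U+T-\varepsilon I^2).
\end{gathered}
\end{equation}

\subsection{Deflection of Massive Particles:}

Consider a neutral particle of unit mass, energy $E$ and angular momentum $J$, moving in a plane $z=\mathrm{const}$. With $\Psi=A+\ln\Omega$, its momentum $p$ and local speed $v$ satisfy
\[
p^2=E^2e^{-2A}-\Omega^2,\qquad 1-v^2=e^{2\Psi}/E^2 .
\]
We write $v_s=v(0)$, $\gamma=(1-v_s^2)^{-1/2}$ and $j=(1-v^2)/v^2$. As in the classical theory of refraction, we introduce an optical radius $\varrho=e^Fp/p(0)$ and an impact parameter $b=J/p(0)$.

The angle $\chi$ between the velocity and the radial direction obeys $\sin\chi=b/\varrho$. Along the outgoing part of the orbit,
\[
d\theta=e^{c\xi}\tan\chi\,d\xi,\qquad d\chi=-N\tan\chi\,d\xi,\qquad N\equiv(\ln\varrho)'=F'-A'-j\Psi' .
\]
The direction of motion $\theta+\chi$ therefore changes by $-K\,d\chi$, where $K=e^{c\xi}/N-1$. As long as $N>0$, we can regard $K$ as a function of $\varrho$.

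The static solution applies only up to an outer scale $R=\varrho(\xi_R)$, set by the curvature of the string or by the Hubble radius. We take $\xi_R\geq1$ and continue $K$ as a constant beyond $R$. The total deflection is then exactly
\begin{equation}\label{abel}
\delta(b)=2\int_0^{\pi/2}K\big(\min\{b/\sin\chi,\,R\}\big)\,d\chi .
\end{equation}
Any other bounded continuation changes $\delta$ by at most $2\arcsin(b/R)\sup|\Delta K|$, which is negligible for $b\ll R$.

To evaluate (\ref{abel}), we use $j'=2j\Psi'/v^2$, which gives
\[
-N'=A''/v^2-F''+j\left(\beta\phi'^2+2\Psi'^2/v^2\right).
\]
Eliminating $cF'$ with the constraint in (\ref{ext}), we obtain the exact relation
\begin{equation}\label{run}
\begin{split}
\frac{dK}{d\ln\varrho}&=\frac{1+K}{N^2}\,(cN-N')\\
&=\frac{1+K}{N^2}\left[\frac{\kappa^2e^{2Y}}{v^2}+\phi'^2+C'^2-c^2+j\left(\beta\phi'^2-c\Psi'+\frac{2\Psi'^2}{v^2}\right)\right].
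\end{split}
\end{equation}
Define
\[
\mu=\max\{|A_0'|,|\phi_0'|,|1-F_0'|,\kappa^2\},\qquad \eta=\frac{\mu\,\xi_R+\kappa^2\xi_R^2}{v_s^2},
\]
and suppose that $\eta$ is small. The constants implied below depend only on bounds for $\alpha$ and $\beta$ near $\phi_0$.

The constraint gives $C_0'=O(\mu)$ and $c=O(\mu)$. While $|Y|\leq1$, eqs.\ (\ref{ext}) show that $A'$, $C'$, $\Psi'$ and $F'-1$ are $O(\mu+\kappa^2\xi)$. Hence $A$, $C$ and $\Psi$ are $O(\eta v_s^2)$, and the condition $|Y|\leq1$ persists up to $\xi_R$. It follows that $v^2/v_s^2$, $N$ and $1+K$ all equal $1+O(\eta)$.

In the bracket of (\ref{run}), the terms after the first are $O((\mu+\kappa^2\xi)^2/v_s^4)$. Since $\kappa^2\xi^2\leq\eta v_s^2$, we get
\begin{equation}\label{slope}
\frac{dK}{d\ln\varrho}=\frac{\kappa^2}{v_s^2}\,[1+O(\eta)]+O\!\left(\frac{\mu^2}{v_s^4}\right).
\end{equation}
We integrate this, insert it in (\ref{abel}), and use $\int_0^{\pi/2}\ln\sin\chi\,d\chi=-\frac\pi2\ln2$. This proves the following.

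\medskip\noindent\textbf{Result 1.} \emph{For sufficiently small $\eta$ and $r_0\leq b\leq R$, the deflection is finite to all orders in $G$, and}
\begin{equation}
\delta(b)=\pi K(r_0)+\frac{\pi\kappa^2}{v_s^2}\left[\ln\frac{2b}{r_0}+O\!\left(\frac bR\right)\right]
+O\!\left(\frac{\eta}{v_s^2}\Big[\mu+\kappa^2\ln\frac{2b}{r_0}\Big]\right).
\end{equation}

The logarithm contains the impact parameter and not the outer scale. For a GUT string with $GU\sim10^{-7}$, $\kappa^2\lesssim10^{-7}$, $v_s\sim1/2$ and $\xi_R\approx120$, one has $\eta\lesssim10^{-2}$. The singularity, at $\xi\gtrsim5000$, then lies far beyond the outer scale.

In the rest frame of the matter, each side of the string receives a kick $u=\gamma v_s\delta$ towards the swept plane. To first order, $K(r_0)=1-F_0'+A_0'/v_s^2+\alpha_0\phi_0'/\gamma^2v_s^2$. Using (\ref{match}), we obtain
\begin{equation}\label{kick}
\begin{gathered}
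u(b)=u_0+u_1\ln\frac{2b}{r_0},\qquad u_1=\frac{4\pi G\gamma I^2}{v_s},\\
u_0=4\pi G\gamma v_s(U+\varepsilon I^2)+\frac{2\pi G}{\gamma v_s}\left[U-T+\varepsilon I^2+\alpha_0^2(U+T-\varepsilon I^2)\right].
\end{gathered}
\end{equation}

The coefficient $u_1$ differs from that in \cite{og1,og2}, both in sign and in its dependence on $v_s$, so we record three checks. For $I=\alpha_0=0$ we recover the wiggly-string kick \cite{vv}. For $v_s\to1$ we recover the term $4\pi GI^2\ln(2b/r_0)$ in the deflection of light \cite{pp,og1}. Finally, $u(b)$ does not depend on the arbitrary radius $r_0$: replacing $r_0$ by $r_0e^h$ raises $U$ and lowers $T$ by $I^2h$.

We shall also need a monotonicity property of the full kick. If $\mu^2\ll\kappa^2v_s^2$, then (\ref{abel}) and (\ref{slope}) give, to all orders,
\begin{equation}\label{mono}
0\leq b\,\frac{du}{db}\leq2u_1 .
\end{equation}

\section{Evolution of the Wakes beyond the Zel'dovich Approximation:}

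We adopt the accretion model of \cite{stebbins,og1}. Cold collisionless matter is kicked at a time $t_i$, with $a(t_i)=1$, and then moves under its own Newtonian gravity with planar symmetry. The sheet that starts at the comoving position $q\in(0,L]$ has impact parameter $q$ and initial velocity $-u(q)$. Its mirror image starts at $-q$. Matter that remains outside this slab exerts no force on it.

The equation of motion, valid before and after shell crossing, is
\begin{equation}\label{vp}
\ddot x+2H\dot x=g(t)\,(x-m),\qquad m=\frac12\int_{-L}^{L}\mathrm{sgn}\big(x-x(\tilde q,t)\big)\,d\tilde q .
\end{equation}
Here $H=\dot a/a$ and $g=4\pi G_{\rm eff}\rho>0$ are continuous, $\rho$ is the background density, and $G_{\rm eff}$ includes the dilaton force. We allow $\mathrm{sgn}\,0$ to take any value in $[-1,1]$.

Write $r=|x|$, and let $\tilde r$ be the corresponding quantity for a sheet $\tilde q>0$. For $x>0$, the number $m$ lies between the measures of the sets $\{\tilde r<r\}$ and $\{\tilde r\leq r\}$. In particular, $m\geq0$. Everything below holds for every mirror-symmetric solution, so uniqueness is not needed.\footnote{Our proofs allow several trajectories to start from the same $q$, and in this class global solutions exist (compare \cite{hauray}). Replace $\mathrm{sgn}$ by $\tanh(\cdot/h)$, which makes the system Lipschitz. On finite time intervals the accelerations are bounded uniformly in $h$, so the distributions of trajectories have a weak limit point on $C^1$ as $h\to0$. The limit is mirror symmetric. At each time, the limiting force lies between the values given by $\mathrm{sgn}\,0=\pm1$, as (\ref{vp}) requires.}

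We assume that
\begin{center}
(H)\quad $u(0^+)>0$, \ $u$ is nondecreasing, \ and $u(q)/q$ is strictly decreasing.
\end{center}
Such a kick is continuous. Constant kicks satisfy (H). So do the kick (\ref{kick}) and, by (\ref{mono}), the all-order kick, once we neglect the thickness of the string. To do so we freeze $u$ below a microscopic radius $q_0$ with $u(q_0)>2u_1$.

Let $D(t)$ solve $\ddot D+2H\dot D=gD$ with $D(t_i)=0$ and $\dot D(t_i)=1$. Since $\dot D>0$, we can use $s=D$ as the time variable, as is customary \cite{brenier}. From now on primes denote $d/ds$, and (\ref{vp}) becomes
\begin{equation}\label{eom}
x''=\frac{\lambda}{s}\left(\frac{x-m}{s}-x'\right),\qquad \lambda=\frac{gD^2}{\dot D^2}.
\end{equation}
The coefficient $\lambda/s^2$ is bounded on finite intervals. The Zel'dovich flow $x_Z=q-u(q)s$ solves this equation with $m=q$. By (H), $x_Z/q$ is nondecreasing in $q$.

We say that a number $B$ \emph{separates} the flow at time $s$ if two conditions hold. Every sheet with $x_Z>B$ has its Zel'dovich position and velocity, and every other sheet has $r\leq B$. The whole multi-stream region then lies in $r\leq B$, and any larger number also separates.

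\subsection{A Speed Limit and the Domain of Dependence:}

We first show that shell crossing never makes a sheet faster than $\bar u=u(L)$. Fix $s_*$, and let $V<\infty$ be the supremum of $|x'|$ over all sheets and all $s\leq s_*$. At time $s$, no sheet is displaced by more than $Vs$. Hence, for almost every $\tilde q$,
\[
\mathrm{sgn}(x-Vs-\tilde q)\leq\mathrm{sgn}\big(x-x(\tilde q)\big)\leq\mathrm{sgn}(x+Vs-\tilde q).
\]
Integrating over $\tilde q$, and using $|x|\leq L+Vs$, gives $|x-m|\leq Vs$.

With $P(s)=\exp\int_0^s\lambda\,d\tilde s/\tilde s$, eq.\ (\ref{eom}) reads $(Px')'=P'(x-m)/s$. Therefore $|x'|\leq V-(V-\bar u)/P(s)$. If $V>\bar u$, taking the supremum gives $V\leq V-(V-\bar u)/P(s_*)<V$, a contradiction. Thus
\begin{equation}\label{speed}
|x'|\leq\bar u\qquad\text{for all sheets and all times.}
\end{equation}

Next we show that matter trapped near the midplane cannot disturb the flow outside it. The argument is of weak--strong uniqueness type \cite{hauray}, localised behind a barrier.

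\medskip\noindent\textbf{Lemma.} \emph{Let $B(s)$ be positive, continuous and nondecreasing for $s\geq s_1$. Suppose that no sheet leaves the region $r\leq B(s)$ once it is inside. If $B(s_1)$ separates the flow at $s_1$, then $B(s)$ separates it at every later $s$.}

\medskip
Call a sheet free at time $s$ if $r>B(s)$. A free sheet has been free since $s_1$, where it had Zel'dovich data, and it has $x>0$. Let $\Delta(s)$ be the supremum of $|x-x_Z|$ over all times in $[s_1,s]$ and all sheets free at those times. By (\ref{speed}), $\Delta$ is continuous, and $\Delta(s_1)=0$. Put $B_1=B(s_1)$ and consider times at which $\Delta<B_1/2$.

A sheet that is not free at time $s$ satisfies
\begin{equation}\label{caught}
x_Z\leq B(s)+\Delta(s).
\end{equation}
Indeed, this held at $s_1$ or when the sheet reached the barrier. Since then $x_Z$ has decreased and the right-hand side has not.

Let $q$ be free, and let $\tilde q$ be tied with it or out of order. There are two cases.
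\begin{itemize}
\item If $\tilde q<q$ and $\tilde r\geq r$, then $\tilde q$ is free, so $x_Z(q)-x_Z(\tilde q)\leq2\Delta$.
\item If $\tilde q>q$ and $\tilde r\leq r$, then $x_Z(\tilde q)-x_Z(q)\leq2\Delta$. This is immediate if $\tilde q$ is free, and follows from (\ref{caught}) otherwise.
\end{itemize}
In both cases the smaller label $q_<$ is free, so $x_Z(q_<)\geq B_1/2$. Because $x_Z/q$ is nondecreasing,
\[
2\Delta\geq|q-\tilde q|\,\frac{x_Z(q_<)}{q_<}\geq|q-\tilde q|\,\frac{B_1}{2L}.
\]
It follows that $|m-q|\leq4L\Delta/B_1$ for every free sheet.

The deviation $\zeta=x-x_Z$ of a free sheet has zero data at $s_1$ and obeys
\[
\zeta''+\frac\lambda s\,\zeta'-\frac{\lambda}{s^2}\,\zeta=\frac{\lambda}{s^2}\,(q-m).
\]
Hence $\Delta(s)\leq\mathrm{const}\int_{s_1}^s\Delta$ on finite intervals. Gronwall's inequality gives $\Delta=0$, and continuity extends this to all $s$. Free sheets thus follow the Zel'dovich flow. By (\ref{caught}), every sheet with $x_Z>B$ is free. This proves the lemma.

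\subsection{Confinement of the Multi-Stream Region:}

By (\ref{speed}), no sheet can leave the region $r\leq h+\bar us$, for any $h>0$. Applying the lemma with $s_1=0$ and letting $h\to0$, we find that $\bar us$ separates the flow at all times.

This bound still involves $\bar u=u(L)$, which grows like $\ln L$. It is the last place where an infrared divergence could enter, and we now remove it. Fix $s_*$ and let $Q$ be the root of
\begin{equation}\label{Q}
Q=2u(Q)\,s_* .
\end{equation}
The root is unique by (H), and we take the slab wide enough that $Q\leq L$. By continuity there is an $L_1\in[Q,L]$ with $x_Z(L_1,s_*)=u(L)s_*$.

For $s\leq s_*$, the sheets with $q>L_1$ follow the Zel'dovich flow, and all the others have $r\leq x_Z(L_1,s)$. The outer sheets therefore cancel against their mirror images in the force on the inner ones. So the inner sheets solve (\ref{vp}) by themselves, with $L$ replaced by $L_1$.

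Repeating the argument gives a nonincreasing sequence $L_n\geq Q$ with
\[
L_{n+1}=[u(L_{n+1})+u(L_n)]\,s_* .
\]
Its limit solves (\ref{Q}) and hence equals $Q$. Since $x_Z(Q,s_*)=Q/2$, we have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Assume (H), in any background, and let $Q=2u(Q)D(t)\leq L$. Up to time $t$, the sheets with $q>Q$ follow the Zel'dovich flow exactly. The sheets with $q\leq Q$ form a closed system, whose equations do not involve $L$ or the kick beyond $Q$. At time $t$ they all lie in $|x|\leq Q/2$.}

\medskip
The freezing of $u$ in the core is inessential. Suppose that the kick for $q<q_0$ is arbitrary, subject to $|u|\leq u(q_0)$. The same proof with $h=q_0$ then applies, with $Q=q_0+2u(Q)D$ and the layer $|x|\leq q_0+u(Q)D$.

\subsection{A Sharper Bound at Late Times:}

With a cosmological constant the turnaround surface moves inside $Q/2$, and a better barrier is needed. We restrict to the closed system $q\leq Q$ and choose units with $\bar u=u(Q)=1$, so that $Q=2s_*$. We assume, for some $s_1\in(0,s_*]$, that
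\begin{equation}\label{hyp}
\lambda\leq2\ \text{ on }[0,s_*],\qquad \lambda\geq\tfrac54\ \text{ on }[s_1,s_*],\qquad u(\bar us_1)\geq0.9\,\bar u .
\end{equation}
For a sheet away from the midplane, put $X=r/s$ and $y=sX'=r'-X$. Since $m\geq0$ for $x>0$, eq.\ (\ref{eom}) gives
\begin{equation}\label{y}
sy'\leq-(1+\lambda)\,y .
\end{equation}

We first bound the outward force at a time $s\in[s_1,s_*]$. Consider a sheet $q=ps$ with $1<p\leq1.9$. It has $u\geq0.9$, and by (\ref{speed}) it has not yet reached the midplane. It followed the Zel'dovich flow until $s_e=q/(1+u)\leq s$, when $X=1$ and $y=-(1+u)$. From (\ref{y}) and $\lambda\leq2$, we have $y\leq-(1+u)(s_e/s)^3$ afterwards. Integrating,
\[
X\leq\frac{2-u}{3}+\frac{p^3}{3(1+u)^2}\leq Z(p)\equiv\frac{1.1}{3}+\frac{p^3}{3(1.9)^2}.
\]
The function $Z$ is increasing and convex, with $Z(1)<0.46$ and $Z(1.9)=1$.

A sheet at $r=Z(p)s$, with $1\leq p\leq1.9$, therefore encloses $|m|\geq(p-1)s$. By convexity,
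\[
r-|m|\leq[Z(p)-p+1]\,s\leq\max\{Z(1),0.1\}\,s .
\]
For $r<Z(1)s$ we simply use $r-|m|\leq r$. For $r>s$ the flow is the Zel'dovich one, and $r-|m|<0$. Every sheet away from the midplane thus obeys
\begin{equation}\label{force}
r''\leq\frac\lambda s\,(0.46-r'),\qquad s_1\leq s\leq s_* .
\end{equation}

Let $B$ solve (\ref{force}) with equality, with $B(s_1)=s_1$ and $B'(s_1)=1$. Then $0.46\leq B'\leq0.46+0.54\,(s_1/s)^{5/4}$, and so
\[
0.46\,s\leq B\leq0.46\,s+2.7\,s_1 .
\]
We check that $B$ traps every sheet. Until a sheet first meets the midplane at a time $\geq s_1$, eqs.\ (\ref{speed}) and (\ref{force}) give $r'\leq B'$, so it cannot cross $B$ outwards.

Each later excursion from the midplane starts at some $s_c\geq s_1$, with $X=0$ and $0\leq y\leq1$. From (\ref{y}) and $\lambda\geq5/4$ we get $y\leq(s_c/s)^{9/4}$. Hence $X\leq4/9<0.46$, and the sheet stays inside $B$. Since $B(s_1)=s_1$ separates the flow at $s_1$, the lemma applies and yields our third result.

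\medskip\noindent\textbf{Result 3.} \emph{Assume (H) and (\ref{hyp}), with $\bar u=u(Q)$ and $s_*=D(t)$. Then $u(Q)\,(0.46\,D+2.7\,s_1)$ separates the flow at time $t$. If $D\geq70\,s_1$, the multi-stream region lies in $|x|\leq Q/4$.}

\subsection{Thickness and Surface Density:}

Let $f=\dot D/HD$. The physical velocity of a Zel'dovich sheet is $aH[q-(1+f)uD]$. It vanishes on the turnaround surface,
\begin{equation}\label{ta}
q_{\rm ta}=(1+f)\,u(q_{\rm ta})D,\qquad x_{\rm ta}=f\,u(q_{\rm ta})D,
\end{equation}
which we assume to lie within the slab. The thickness and the surface density of the wake are $d=2ax_{\rm ta}$ and $\sigma=2\rho aq_{\rm ta}$.\footnote{The thickness quoted in \cite{og1} is $2aq_{\rm ta}$, which is the width the same matter would occupy in the unperturbed flow.} These values are exact for (\ref{vp}) whenever $x_{\rm ta}$ exceeds a separating value.

By Result 2 and (H), this happens whenever $f>1$. In the matter era of Brans--Dicke theory with $\alpha^2<1$, one has $a\propto t^n$ and $g=\nu/t^2$ \cite{nariai}, where
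\[
n=\frac{2(1-\alpha^2)}{3-\alpha^2},\qquad \nu=\frac{2(1+\alpha^2)}{3-\alpha^2},\qquad D=\frac{t_i}{1+\nu}\left[\Big(\frac{t}{t_i}\Big)^{\nu}-\frac{t_i}{t}\right].
\]
Thus $f>\nu/n\geq1$ at all times. This includes the Einstein--de Sitter background used in \cite{og1}, which is the case $\alpha=0$.

Result 3 relaxes the condition to $f>u(Q)/2u(q_{\rm ta})$ when $D\geq70s_1$. For the kick (\ref{kick}) with $U\geq|T|$, one has $u/u_1\geq\ln(2q/r_0)-1-\alpha_0^2/2$, which exceeds $100$ on cosmological scales for a GUT core. The last condition in (\ref{hyp}) then holds with $s_1=D/70$, and $f>0.502$ suffices.

As an illustration, take a flat $\Lambda$CDM model, where $\lambda=3\Omega_m/2f^2$. At early times $f=(1+\frac32a^{-5/2})/(1-a^{-5/2})$, so $\lambda<3/2$, and $\lambda>5/4$ for $a\geq4$. Later, the standard fit $f\simeq\Omega_m^{0.55}$ \cite{linder} gives $\lambda\lesssim1.7$ until today, when $f\simeq0.525$ for $\Omega_m=0.31$. The conditions are therefore met today by wakes formed at redshifts above about $400$.

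It remains to solve (\ref{ta}) for the kick (\ref{kick}). Setting $w=u(q_{\rm ta})/u_1>1$, we get
\[
w-\ln w=\mathcal L,\qquad \mathcal L\equiv\frac{u_0}{u_1}+\ln\frac{2(1+f)u_1D}{r_0}.
\]
The root is given by the lower branch $W_{-1}$ of the Lambert function. In all the cases above, the nonlinear multi-stream wake therefore has
\begin{equation}\label{final}
\begin{gathered}
d=2afD\,u_1w,\qquad \sigma=2\rho a(1+f)D\,u_1w,\\
w=-W_{-1}\!\left(-e^{-\mathcal L}\right)=\mathcal L+\ln\mathcal L+O\!\left(\frac{\ln\mathcal L}{\mathcal L}\right).
\end{gathered}
\end{equation}
In the Einstein--de Sitter background, for $t\gg t_i$, this becomes
\begin{equation}
\begin{gathered}
d\simeq\frac{24\pi G\gamma I^2}{5v_s}\,t_i\Big(\frac{t}{t_i}\Big)^{4/3}w,\qquad
\sigma\simeq\frac{8\gamma I^2}{5v_s\,t}\Big(\frac{t}{t_i}\Big)^{1/3}w,\\
\mathcal L\simeq\frac{u_0}{u_1}+\ln\frac{12u_1t_i}{5r_0}+\frac23\ln\frac{t}{t_i}.
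\end{gathered}
\end{equation}
No free radius and no outer cutoff appear in these expressions.

\section{Conclusion:}

The current of a dilatonic cosmic string does not make the accretion onto its wake diverge. The radius left unspecified in \cite{og1,og2} is twice the impact parameter. For the wake, the relevant impact parameter is fixed by the sheet that is turning around. Result 1 shows that higher orders in $G$ do not change this picture. Results 2 and 3 show that neither shell crossing nor the stronger kicks received by distant matter can change it. The mass per unit comoving area grows as $t^\nu\ln t$ instead of $t^\nu$, and forming the wake at an earlier epoch makes the logarithm smaller.

Results 2 and 3 use only the condition (H) on the kick. They therefore also establish the standard turnaround formulas for neutral and wiggly strings after shell crossing.

Our conclusions hold within the usual model of a wake, in which the kick is impulsive and the accretion is planar, Newtonian, cold and collisionless. As in \cite{og1}, the electromagnetic field is taken to be unscreened. The matching to $U$ and $T$ is of first order in $G$, and Result 1 excludes strings so slow that $\eta\gtrsim1$. Baryonic pressure, plasma screening and the disruption of the wake by primordial fluctuations remain to be included.

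\end{document}
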